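# A short linear proof of Zaitsev's theorem on locally homogeneous CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaitsev proved that the natural notions of local homogeneity for real-analytic CR manifolds are all equivalent. We give a short proof of the full theorem, in its local and global forms, that quotes no theorem of CR geometry. The weakest homogeneity condition is differentiated once, at the base point. This produces a transitive Lie algebra of formal vector fields, and the remaining problem is linear.

## 1. Introduction

Manifolds, maps and vector fields are real-analytic unless called formal. A *CR manifold* is a manifold $M$, of dimension $m$, with an involutive subbundle $\mathcal V\subset\mathbb CTM$ such that $\mathcal V\cap\overline{\mathcal V}=0$.

Two germs are *CR equivalent* if a germ of a diffeomorphism carries one structure to the other. They are *formally equivalent* if an invertible formal map does so. For $k>1$, they are *$k$-equivalent* if a germ of a diffeomorphism carries a frame of one structure to a frame of the other, up to an error $O(|x|^k)$ at the base point. For fixed $p\in M$, put
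$$W_k=\{q\in M:(M,q)\text{ is $k$-equivalent to }(M,p)\},\qquad W=\bigcap_kW_k .$$
The set $W$ is the *weak equivalence orbit* of $p$.

Let $\mathfrak{aut}(M,p)$ be the Lie algebra of germs of real vector fields whose flows preserve $\mathcal V$. A *transitive family of local CR automorphisms* is a germ of a CR map $\varphi:(M,p)\times(\mathbb R^m,0)\to(M,p)$ whose two partial differentials at $(p,0)$ are both onto. Here $\mathbb R^m$ has the zero CR structure. A local group action is *transitive* if any point can be moved to any other by finitely many of its transformations.

**Theorem A** ([Z, Theorem 1.4]). *For a germ $(M,p)$ of a CR manifold, the following are equivalent.*

1. *There is no open neighbourhood $U$ of $p$ such that $W\cap U$ lies in a real-analytic submanifold of $U$ of smaller dimension.*
2. *$W$ contains a neighbourhood of $p$.*
3. *$(M,q)$ is formally equivalent to $(M,p)$ for all $q$ near $p$.*
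4. *$(M,q)$ is CR equivalent to $(M,p)$ for all $q$ near $p$.*
5. *$(M,p)$ admits a transitive family of local CR automorphisms.*
6. *$\mathfrak{aut}(M,p)$ spans $T_pM$.*
7. *A finite-dimensional subalgebra of $\mathfrak{aut}(M,p)$ spans $T_pM$.*
8. *Some Lie group has a transitive local action by CR automorphisms on a neighbourhood of $p$.*

**Theorem B** ([Z, Theorem 1.2]). *For a connected CR manifold $M$, the following are equivalent.*

- (i) *Any two germs of $M$ are $k$-equivalent for all $k$.*
- (ii) *Any two germs of $M$ are formally equivalent.*
- (iii) *Any two germs of $M$ are CR equivalent.*
- (iv), (v), (vi) *Condition (5), respectively (6), respectively (7), holds at every point.*
- (vii) *Condition (8) holds at every point, with one and the same Lie group.*

### Previous work

Loboda [L] proved the equivalence of (iii) and (vii) for hypersurfaces in $\mathbb C^2$, using normal forms. Della Sala, Juhlin and Lamel [DJL] used jet parametrization to show that equivalence loci in minimal, holomorphically nondegenerate CR manifolds are submanifolds. The only proof of the general theorems that I know is Zaitsev's. It rests on:

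- the structure theory of Baouendi, Rothschild and Zaitsev [BRZ], and their theorem that $k$-equivalence for all $k$ implies CR equivalence at points in general position, which uses the approximation theorems of Artin and Wavrik;
- the jet parametrization of biholomorphisms between families of CR manifolds, and a description of the jets that occur [BER2];
- stratification of semianalytic sets, and Łojasiewicz's version of the Tarski–Seidenberg theorem;
- the finite-dimensionality theorem of [BER1].

### What is new

The proof below uses none of these results. It passes through two further conditions, which are therefore also equivalent to (1)–(8):

- **(a)** For every $k$, there is no open neighbourhood $U$ of $p$ such that $W_k\cap U$ lies in a nonsingular real-analytic hypersurface of $U$.
- **(b)** The *formal* infinitesimal CR automorphisms at the single point $p$ span $T_pM$.

Clearly (1) implies (a). We prove (a) ⇒ (b) in §3 and (b) ⇒ (7) in §§4–6. The other implications are routine (§7).

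This route also avoids a difficulty with condition (1). In the arXiv version of [Z], the proof of Lemma 4.1 applies the equivalence theorem of [BRZ] before $p$ is known to be in general position. Kossovskiy and Shafikov [KS] have since shown that its conclusion can fail at other points. Here the required constancy of ranks is deduced directly from (b).

Besides the implicit function theorem, flows and the Frobenius theorem, we use three textbook facts.

- **Jacobian criterion.** The transcendence degree over $\mathbb R$ of the field generated by finitely many real polynomials is the generic rank of their Jacobian matrix.
- **Flatness** [AM, Proposition 10.14]. Every solution in $\mathbb R[[u]]^K$ of a homogeneous linear system with coefficients in $\mathbb R\{u\}$ is an $\mathbb R[[u]]$-linear combination of convergent solutions. The system may be infinite, since $\mathbb R\{u\}$ is Noetherian.
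- **Lie's second theorem** [P]. The flows of a finite-dimensional Lie algebra of vector fields define a local action of a Lie group.

Several ideas are borrowed. Studying equivalence loci through orbits of jet groups is familiar from Gromov [G] and Hauser–Müller [HM]. Lemma 4 is a standard splitting; compare [BRZ, §3]. Section 5 is a linear version of the Segre set method [BER1, BER2, BER3], including the device of retracing a chain. Chains are written as flows, as in Merker [M], and initial data are taken along a transversal, as in [BRZ]. Lemma 6 is the Chow–Krener argument [K]. Everything needed from these sources is proved below.

## 2. Notation

Take $(M,p)=(\mathbb R^m,0)$, and put $\mathcal O=\mathbb C\{x\}$ and $\widehat{\mathcal O}=\mathbb C[[x]]$. A bar conjugates the coefficients of a series. We regard convergent objects also as holomorphic germs on $(\mathbb C^m,0)$, so a convergent complex vector field $Y$ has a holomorphic flow $e^{tY}$.

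We identify a bundle with its $\mathcal O$-module of germs of sections. If $E$ is a module of vector fields or forms, $\widehat E$ denotes its $\widehat{\mathcal O}$-span. The Lie derivative is $\mathcal L$.

By the holomorphic Frobenius theorem, there are coordinates $(Z_1,\dots,Z_N,\chi_1,\dots,\chi_{m-N})$ on $(\mathbb C^m,0)$ in which $\mathcal V$ is spanned by the $\partial/\partial\chi_i$. Thus the $dZ_j$ are a basis of the annihilator $\mathcal V^\perp$, and a series killed by $\mathcal V$ is a series in $Z$ alone. Since $\mathcal V\cap\overline{\mathcal V}=0$, the $dZ_j$ and $d\bar Z_j$ together generate all 1-forms. In particular, $Z$ embeds $M$ in $\mathbb C^N$, with the induced CR structure.

Let $\mathfrak f$ be the Lie algebra of *formal infinitesimal CR automorphisms*, that is, of real formal vector fields $X$ with $[X,\mathcal V]\subset\widehat{\mathcal V}$. Its convergent elements form $\mathfrak{aut}(M,0)$. For $L\in\mathcal V$ we have $[X,L]Z_j=-L(XZ_j)$. Hence a real formal field $X$ lies in $\mathfrak f$ if and only if
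$$L(XZ_j)=0\qquad\text{for all }L\in\mathcal V\text{ and all }j. \tag{2.1}$$
Condition (b) says that the values $X(0)$, $X\in\mathfrak f$, fill $\mathbb R^m$.

## 3. Differentiating the hypothesis

We begin with a standard fact about algebraic orbits.

**Lemma 1.** *Let $G$ be a Lie group whose underlying manifold is an open subset of a Euclidean space. Let $G$ act linearly on $\mathbb R^D$ on the right. Let $\eta\in\mathbb R^D$, and suppose that $\gamma(g)=\eta\cdot g$ is polynomial in $g$. Then there are polynomials vanishing on the orbit $\gamma(G)$ whose differentials at $\eta$ have common kernel $\operatorname{im}d\gamma_{\mathbf 1}$.*

*Proof.* Since $\gamma(gg')=\gamma(g)\cdot g'$, the map $\gamma$ has constant rank $r$ on $G$. By the Jacobian criterion, after renumbering, $\gamma_1,\dots,\gamma_r$ are algebraically independent and the other components are algebraic over them.

For $j>r$, choose a nonzero polynomial $P_j(w_1,\dots,w_r,w_j)$ with $P_j\circ\gamma=0$, of least degree in $w_j$. This degree is positive, so $(\partial P_j/\partial w_j)\circ\gamma$ is a nonzero polynomial. Hence the $dP_j$ are independent at some point $\eta\cdot g$.

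The $D-r$ polynomials $w\mapsto P_j(w\cdot g)$ vanish on the orbit and have independent differentials at $\eta$. The common kernel of these differentials has dimension $r$ and contains $\operatorname{im}d\gamma_{\mathbf 1}$, so the two spaces are equal. ∎

**Proposition 2.** *Condition (a) implies (b).*

*Proof.* Put $\omega=dZ_1\wedge\dots\wedge dZ_N$, so that $\mathcal V=\{L:\iota_L\omega=0\}$. Fix $k$, and let $J$ be the finite-dimensional real vector space of germs of complex $N$-forms modulo $O(|x|^k)$.

Let $G$ consist of the pairs $(h,f)$, where $h$ is a diffeomorphism of $(\mathbb R^m,0)$ modulo $O(|x|^{k+1})$ and $f$ is a unit of $\mathcal O$ modulo $O(|x|^k)$. The product is $(h,f)(h',f')=(h\circ h',\,f'\cdot(f\circ h'))$. This group acts on $J$ by $\eta\cdot(h,f)=f\,h^*\eta$. With Taylor coefficients as coordinates, Lemma 1 applies to $\eta=\omega$, and
$$\operatorname{im}d\gamma_{\mathbf 1}=\{\mathcal L_Y\omega+f\omega:\ Y\text{ real},\ Y(0)=0,\ f\in\mathcal O\}\subset J .$$

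Let $\tau_q(x)=x+q$, and let $\psi(q)\in J$ be the class of $\tau_q^*\omega$. The map $\psi$ is real-analytic near $0$. Its differential is $d\psi_0(\xi)=\mathcal L_\xi\omega$, where $\xi\in\mathbb R^m$ is viewed as a constant field.

If $q\in W_k$ is near $0$, there is a diffeomorphism $h$ of $(\mathbb R^m,0)$ with $\iota_Lh^*\omega=O(|x|^k)$ for all $L\in\tau_q^*\mathcal V$. Expanding $h^*\omega$ in the coframe $\tau_q^*(dZ,d\chi)$ shows that it is a unit times $\tau_q^*\omega$, modulo $O(|x|^k)$. So $\psi(q)$ lies in the orbit of $\omega$.

For each polynomial $P$ given by Lemma 1, the function $P\circ\psi$ therefore vanishes on $W_k$ near $0$. By (a), its differential at $0$ is zero. Hence $d\psi_0(\xi)\in\operatorname{im}d\gamma_{\mathbf 1}$ for every $\xi$. Taking $X=\xi-Y$, we see that the system
$$\mathcal L_X\omega=f\omega,\qquad X\text{ real},\qquad X(0)=\xi \tag{3.1}$$
is solvable modulo $O(|x|^k)$, for every $k$.

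Now (3.1) is a system of real linear equations in the Taylor coefficients of $X$, $\operatorname{Re}f$ and $\operatorname{Im}f$. Each equation involves finitely many unknowns, and each finite subsystem is solvable. Any such system is solvable. Indeed, write the equations as $\ell_i=c_i$, with linear forms $\ell_i$ and constants $c_i$. Then $\ell_i\mapsto c_i$ is a well-defined linear functional on the span of the $\ell_i$. Extend it to all finite linear combinations of the unknowns, and evaluate it on each unknown.

So (3.1) has a formal solution. For $L\in\mathcal V$, it satisfies
$$\iota_{[X,L]}\omega=\mathcal L_X\iota_L\omega-\iota_L\mathcal L_X\omega=0.$$
Thus $X\in\mathfrak f$ and $X(0)=\xi$. ∎

## 4. Constant ranks

*Throughout §§4 and 5 we assume (b).*

**Lemma 3.** *Let $E$ be an $\mathcal O$-module of convergent vector fields, or of convergent 1-forms, such that $\mathcal L_XE\subset\widehat E$ for all $X\in\mathfrak f$. Then $E$ is a subbundle: it is generated by elements that are linearly independent at $0$.*

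*Proof.* Choose $\varepsilon_1,\dots,\varepsilon_r\in E$ whose values form a basis of $E(0)$, and complete them to a frame $\varepsilon_1,\dots,\varepsilon_m$. Let $I\subset\widehat{\mathcal O}$ be the ideal generated by the last $m-r$ coefficients of all elements of $E$. Every element of $I$ vanishes at $0$.

If $\sum_i c_i\varepsilon_i\in E$, then $\varepsilon=\sum_{i>r}c_i\varepsilon_i$ also lies in $E$. For $X\in\mathfrak f$,
$$\sum_{i>r}(Xc_i)\varepsilon_i=\mathcal L_X\varepsilon-\sum_{i>r}c_i\,\mathcal L_X\varepsilon_i .$$
The last $m-r$ coefficients of the right side lie in $I$. Hence $XI\subset I$.

By (b), $\mathfrak f$ contains a formal frame, so $I$ is stable under every $\partial/\partial x_i$. All derivatives of each element of $I$ therefore vanish at $0$. So $I=0$. ∎

Put $\Theta=\mathcal V^\perp\cap\overline{\mathcal V}^{\perp}$. We apply the lemma to two modules:

- $\mathcal D$, generated by the elements of $\mathcal V\cup\overline{\mathcal V}$ and their iterated brackets;
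- $\Omega$, generated by the forms $\mathcal L_{L_1}\cdots\mathcal L_{L_s}\theta$ with $s\ge0$, $L_i\in\mathcal V$ and $\theta\in\Theta$.

We have $\Omega\subset\mathcal V^\perp$, because
$$\mathcal L_L\Big(\sum c_j\,dZ_j\Big)=\sum (Lc_j)\,dZ_j\qquad(L\in\widehat{\mathcal V}). \tag{4.1}$$

For $X\in\mathfrak f$, the operator $\mathcal L_X$ preserves the formal sections of $\mathcal V$ and $\overline{\mathcal V}$, and hence those of $\Theta$. By the Jacobi identity and the rule $[\mathcal L_X,\mathcal L_L]=\mathcal L_{[X,L]}$, it sends each listed generator to a sum of expressions of the same form with one formal entry. These lie in $\widehat{\mathcal D}$, respectively $\widehat\Omega$, by the Leibniz rule and (4.1). **So $\mathcal D$ and $\Omega$ are subbundles.**

The bundle $\mathcal D$ is involutive and stable under conjugation. By the real Frobenius theorem, we may choose the real coordinates
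$$x=(y,u)\in\mathbb R^b\times\mathbb R^c$$
so that $\mathcal D$ is spanned by the $\partial/\partial y_i$. In particular, $\mathcal V$ and $\overline{\mathcal V}$ kill $u$.

**Lemma 4.** *If $\Omega\ne\mathcal V^\perp$, then $(M,0)$ is CR equivalent to a product $(M'\times\mathbb C,0)$.*

*Proof.* After renumbering, $\Omega$ has a basis
$$\eta_i=dZ_i+\sum_{j>r}c_{ij}\,dZ_j,\qquad i=1,\dots,r,$$
with $r<N$. For $L\in\mathcal V$, the form $\mathcal L_L\eta_i=\sum_{j>r}(Lc_{ij})\,dZ_j$ lies in $\Omega$, so it is zero. Hence the $c_{ij}$ are holomorphic functions of $Z$, and the $\eta_i$ come from holomorphic forms on $\mathbb C^N$.

These forms annihilate the nonvanishing holomorphic field $\partial/\partial Z_N-\sum_{i\le r}c_{iN}\,\partial/\partial Z_i$ on $\mathbb C^N$. Straighten this field by a holomorphic change of the coordinates $Z$. Then no element of $\Omega$ involves $dZ_N$.

Regard $M$ as a submanifold of $\mathbb C^N$. If a real function $\rho$ vanishes on $M$, then on $M$
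$$\sum\rho_{Z_j}\,dZ_j=-\sum\rho_{\bar Z_j}\,d\bar Z_j\in\Theta\subset\Omega .$$
So $\rho_{Z_N}=0$ on $M$. The real and imaginary parts of $\partial/\partial Z_N$ are therefore tangent to $M$, and $M=M'\times\mathbb C$ near $0$. The forms $dZ_1,\dots,dZ_{N-1}$ are independent on $M'\subset\mathbb C^{N-1}$, so $M'$ is a CR manifold. ∎

## 5. A linear formula for the formal automorphisms

*In this section we also assume $\Omega=\mathcal V^\perp$* (finite nondegeneracy). We identify a vector field with its column of coefficients in the coordinates $x$. For a column $F$ of series, $j^kF$ is the column of all its $x$-derivatives of order at most $k$.

**Lemma 5.** *There is an integer $l$ with the following property. For every $k\ge0$ and every $Y\in\mathcal V\cup\overline{\mathcal V}$, there is a convergent matrix $C(t,x)$ such that*
$$(j^kX)(e^{tY}x)=C(t,x)\,(j^{k+l}X)(x)\qquad\text{for all }X\in\mathfrak f, \tag{5.1}$$
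*as formal series in $(t,x)$.*

*Proof.* For columns $F,F'$ depending on $X\in\mathfrak f$, write $F\prec F'$ if $F=CF'$ for a matrix $C$ over $\mathcal O$ that is independent of $X$. Let $a=(XZ_1,\dots,XZ_N)$. Then $a\prec X\prec(a,\bar a)$.

For $\eta\in\mathcal V^\perp$ and $L\in\mathcal V$,
$$(\mathcal L_L\eta)(X)=L(\eta(X))-\eta([L,X])=L(\eta(X)).$$
Since $\Omega=\mathcal V^\perp$, there is an $l$ such that each $dZ_j$ is an $\mathcal O$-linear combination of forms $\mathcal L_{L_1}\cdots\mathcal L_{L_s}\theta$ with $s\le l$. Then $a_j=dZ_j(X)$ is the same combination of the series $L_1\cdots L_s(\theta(X))$. Each $\theta\in\Theta$ is a combination of the $d\bar Z_i$, so $\theta(X)\prec\bar a$. Thus $a\prec j^l\bar a$. Conjugating gives $\bar a\prec j^la$, and so $X\prec j^la$.

By (2.1), $a$ is a series in $Z$ alone. Let $A$ be the column of its $Z$-derivatives of order at most $k+l$. By the Leibniz and chain rules,
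$$j^kX\prec j^{k+l}a\prec A\prec j^{k+l}X .$$
Write $j^kX=PA$ and $A=Q\,j^{k+l}X$.

For $Y\in\mathcal V$, the flow $e^{tY}$ preserves $Z$, so $A(e^{tY}x)=A(x)$. This gives (5.1) with $C(t,x)=P(e^{tY}x)Q(x)$. Since $X$ is real, conjugation gives the case $Y\in\overline{\mathcal V}$. ∎

**Lemma 6.** *There are $Y_1,\dots,Y_s\in\mathcal V\cup\overline{\mathcal V}$ such that, with $\phi_t=e^{t_sY_s}\circ\dots\circ e^{t_1Y_1}$, the holomorphic germ $t\mapsto\phi_t(0)$ has generic rank $b=\operatorname{rank}\mathcal D$.*

*Proof.* Fix frames of $\mathcal V$ and $\overline{\mathcal V}$. Among all finite sequences of frame fields, choose one for which the generic rank $r$ is largest. The flows preserve $u$, so $r\le b$.

Take a point close to $0$ at which the rank is $r$. A small neighbourhood of it is mapped onto an $r$-dimensional complex submanifold $S$. Each frame field $Y$ is tangent to $S$, since otherwise $(t,\tau)\mapsto e^{\tau Y}\phi_t(0)$ would have rank $r+1$ at a point with $\tau=0$. So all iterated brackets of frame fields are tangent to $S$. Together with the frame fields they span $\mathcal D$ near $0$, and hence $r\ge b$. ∎

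**Proposition 7.** *There is a real convergent $m\times K$ matrix $B(x)$, for some $K$, such that every $X\in\mathfrak f$ has the form*
$$X=B(x)\lambda(u),\qquad\lambda\in\mathbb R[[u]]^K .$$

*Proof.* Follow the chain of Lemma 6 forwards and then backwards:
$$v(t,t',u)=\phi_{t'}^{-1}\big(\phi_t(0,u)\big).$$
This is a composition of $2s$ flows applied to the point $(0,u)$. Using Lemma 5 once for each flow, we obtain a convergent matrix $C$, independent of $X$, such that
$$X\circ v=C(t,t',u)\,\lambda(u),\qquad\text{where }\lambda(u)=(j^{2sl}X)(0,u). \tag{5.2}$$

Let $\Delta$ be a small polydisc centred at $0$ on which $v$ and $C$ are holomorphic. The set $\Lambda=\{t=t',\,u=0\}\cap\Delta$ is connected, and $v=0$ on $\Lambda$. By Lemma 6, $\partial v/\partial t$ has rank $b$ at some point $w\in\Lambda$. The $u$-component of $v$ is $u$, so $v$ is a submersion at $w$.

Choose a holomorphic germ $\sigma$ with $v\circ\sigma=\mathrm{id}$ and $\sigma(0)=w$. Its $u$-component is necessarily $u$. Put $B=C\circ\sigma$.

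We cannot substitute $\sigma$ directly into the formal identity (5.2), because $w$ need not be $0$. So we truncate first. Let $X_k$ and $\lambda_k$ be the Taylor polynomials of degree less than $k$. The function
$$F_k=X_k\circ v-C\,\lambda_k(u)$$
is holomorphic on $\Delta$. By (5.2), its Taylor series at $0$ is
$$C\,(\lambda-\lambda_k)(u)-(X-X_k)\circ v .$$
This series lies in the $k$-th power of the ideal $(t-t',u)$, since the components of $v$ lie in that ideal. So all derivatives of $F_k$ of order less than $k$ vanish on $\Lambda$ near $0$. By the identity theorem they vanish on all of $\Lambda$, and in particular at $w$. Therefore
$$X_k-B\,\lambda_k(u)=F_k\circ\sigma=O(|x|^k).$$

As $k$ is arbitrary, $X=B\lambda(u)$. Finally, $X$ is real, so we may replace $B$ by $(\operatorname{Re}B,\,-\operatorname{Im}B)$ and $\lambda$ by the column $(\operatorname{Re}\lambda,\operatorname{Im}\lambda)$. ∎

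## 6. Proof that (b) implies (7)

We use induction on $m$. The case $m=0$ is trivial.

**Products.** Suppose that $(M,0)$ is CR equivalent to $(M'\times\mathbb K,0)$, where $\mathbb K$ is $\mathbb R$ or $\mathbb C$. For $X\in\mathfrak f$, the $M'$-component of $X$, restricted to $M'\times\{0\}$, satisfies (2.1) on $M'$. So $M'$ satisfies (b), and hence (7) by induction. Adding the translations of $\mathbb K$ gives (7) for $M$.

By Lemma 4, we may therefore assume $\Omega=\mathcal V^\perp$. Then Proposition 7 applies. Recall that $c$ is the number of variables $u$.

**The case $c=0$.** Here $\lambda$ is a constant vector, so $\mathfrak f$ lies in the real span of the columns of $B$. Thus $\mathfrak f$ is finite-dimensional and consists of convergent fields. This proves (7).

**The case $c>0$.** By (b), there is $X=B\lambda(u)\in\mathfrak f$ with $(Xu_1)(0)\ne0$. Let $B_1,\dots,B_K$ be the columns of $B$, viewed as vector fields. Since $\mathcal V$ kills $u$, condition (2.1) for a real field $B\mu(u)$ reads
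$$\sum_{i=1}^K L(B_iZ_j)\,\mu_i(u)=0\qquad\text{for all }L\in\mathcal V\text{ and all }j.$$
No derivatives of $\mu$ occur. Expand in powers of $y$ and take real and imaginary parts. The result is a homogeneous linear system for $\mu$ with coefficients in $\mathbb R\{u\}$.

By flatness, its solution $\lambda$ is an $\mathbb R[[u]]$-linear combination of convergent solutions. Replacing the coefficients of this combination by their constant terms gives a convergent solution $\mu$ with $\mu(0)=\lambda(0)$. Hence
$$X'=B\mu(u)\in\mathfrak{aut}(M,0),\qquad (X'u_1)(0)\ne0 .$$

The bundle $\mathcal V$ is tangent to $M'=\{u_1=0\}$, so it makes $M'$ a CR manifold. The field $X'$ is transverse to $M'$, and its flow preserves $\mathcal V$. Therefore $(x,t)\mapsto e^{tX'}x$ is a CR equivalence from $(M'\times\mathbb R,0)$ to $(M,0)$. The product case now gives (7). ∎

## 7. Proofs of Theorems A and B

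*Proof of Theorem A.* We have shown (1) ⇒ (a) ⇒ (b) ⇒ (7). The implications (7) ⇒ (6) and (4) ⇒ (3) ⇒ (2) ⇒ (1) are immediate; for (3) ⇒ (2), truncate a formal equivalence.

(6) ⇒ (5). Choose $X_1,\dots,X_m\in\mathfrak{aut}(M,p)$ that are independent at $p$, and put $\varphi(x,t)=e^{t_1X_1}\cdots e^{t_mX_m}x$.

(5) ⇒ (4). For small $t$, the map $\varphi(\cdot,t)$ is a CR equivalence from $(M,p)$ to $(M,\varphi(p,t))$. The points $\varphi(p,t)$ fill a neighbourhood of $p$.

(7) ⇒ (8). Represent the Lie algebra on a connected neighbourhood of $p$ on which it spans every tangent space. Lie's second theorem gives a local action by CR automorphisms. Its orbits are open, so there is only one.

(8) ⇒ (4). Compose the finitely many local CR automorphisms that move $p$ to $q$. ∎

*Proof of Theorem B.* Clearly (iii) ⇒ (ii) ⇒ (i). By Theorem A, each of (i)–(vii) implies that (1)–(8) hold at every point.

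Conversely, suppose that (1)–(8) hold at every point. Then (iv), (v) and (vi) hold. By (4), the CR equivalence classes of points are open, so connectedness gives (iii), and hence (ii) and (i). Finally, (iii) lets us transport the local action given by (8) at one point to every other point. This gives (vii). ∎
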